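\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mob}{\mathsf m}
\newcommand{\KK}{\mathcal K}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d\tau}}

\begin{document}

\title{Self-similar spreading without symmetry for the\\ Newtonian vortex equation with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $\partial_tu=\nabla\cdot(u^\alpha\nabla(-\Delta)^{-1}u)$ in $\Rd$ is formally the gradient flow of the Coulomb energy for the transport distance with mobility $u^\alpha$. For $\alpha\neq1$, convergence to its self-similar solution was known only under radial symmetry. We prove it for every entropy solution of finite mass: for all $\alpha>0$, $\alpha\ne 1$, in dimensions two and three, and for $\alpha\le1/2$ or $\alpha>1$ in every higher dimension. We also obtain uniqueness of the fundamental solution and an algebraic rate, which is optimal when $\alpha>1$. The argument is Eulerian. It uses the concavity of the mobility, or of its concave envelope, in place of geodesic convexity of the energy.
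\end{abstract}

\section{Introduction}

\paragraph{The vortex equation.}
Let $d\ge2$ and $\alpha>0$. We are concerned with nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu=\nabla\cdot(u^\alpha\nabla h),\qquad -\Delta h=u\qquad\text{in }(0,\infty)\times\Rd,
\end{equation}
where $h$ is the Newtonian potential of $u$. For $\alpha=1$ and $d=2$ this is the mean field model for vortices in a superconductor \cite{CRS,E}. The case $\alpha=1$ is well understood. Bounded solutions are transported by a log-Lipschitz velocity, and they converge to a spreading circular patch \cite{BLL,SV}. From now on $\alpha\neq1$.

\paragraph{Nonlinear mobility and the question of symmetry.}
For $\alpha\ne1$, \eqref{eq} is a nonlocal conservation law whose solutions develop shocks. It was studied by Carrillo, G\'omez-Castro and V\'azquez in \cite{CGV1} ($\alpha<1$) and \cite{CGV2} ($\alpha>1$). If $\omega$ is the volume of the unit ball, the self-similar solution of mass $M$ is
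\begin{equation}\label{U}
U_M(t,y)=(\alpha t)^{-1/\alpha}B\big(y/R(t)\big),\qquad R(t)=(M/\omega)^{1/d}(\alpha t)^{1/(d\alpha)},
\end{equation}
with
\begin{equation}\label{B}
B(x)=\begin{cases}\big(1+|x|^{d\alpha/(1-\alpha)}\big)^{-1/\alpha}&\text{if }\alpha<1,\\
\mathbf 1_{\{|x|<1\}}&\text{if }\alpha>1.\end{cases}
\end{equation}
Those papers describe the convergence of \emph{radial} solutions to $U_M$. They rely on a Hamilton--Jacobi equation for the mass contained in a ball, which is not available for other solutions. Without symmetry, Chodron de Courcel and Elbar \cite{CE} constructed entropy solutions on the torus, studied their rearrangements, and proved convergence to a constant. For the companion model with a fractional pressure, Stan, del Teso and V\'azquez \cite{STV} determined the asymptotic behaviour for $d=1$ and left higher dimensions open.

Whether $U_M$ attracts the non-radial solutions of \eqref{eq} has, to our knowledge, remained open for every $\alpha\neq1$ and $d\ge2$. The usual tools are missing. There is no comparison principle, the centre of mass is not conserved, and the derivative of the second moment is no longer determined by the energy.

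\paragraph{Results.}
We answer the question completely for $d=2$ and $d=3$. For $d\ge4$ we answer it when $\alpha\le1/2$ or $\alpha>1$. In all these cases every entropy solution of mass $M$ satisfies
\[
\|u(t)-U_M(t)\|_{L^1(\Rd)}\to0\qquad\text{as }t\to\infty,
\]
and $U_M$ is the only entropy solution issuing from $M\delta_0$. Data with finite second moment converge at an algebraic rate. For $\alpha>1$ we obtain the optimal rate $t^{-1/(d\alpha)}$. We also show that entropy solutions exist for all nonnegative data in $L^1\cap L^\infty$. The range $d\ge4$, $1/2<\alpha<1$ is not covered.

\paragraph{An Eulerian argument without geodesic convexity.}
Equation \eqref{eq} is the formal gradient flow of an interaction energy for the distance of Dolbeault, Nazaret and Savar\'e \cite{DNS}. Our starting point is the method of Carrillo, Lisini, Savar\'e and Slep\v cev \cite{CLSS}, which builds on \cite{OW,DS}: estimate the action directly along the flow, with no information on geodesics, and let the concavity of the mobility decide the sign of the remainder. For internal energies this yields a contraction between any two solutions.

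For interaction energies, the formal computation in \cite[\S2.4]{CLSS} indicates that even semiconvexity fails. We therefore compare with the single solution $U_M$, and use the action in its dual form. Concavity then bounds the remainder by a \emph{linear} functional of $u-U_M$ with a radial weight. Its sign can be read off from the fact that $u$ is less concentrated than $U_M$. For $\alpha>1$ the mobility is first replaced by its concave envelope. For $\alpha<1$ and $d\ge3$ we keep the same scheme, but rearrangement bounds on the field take the place of the energy dissipation.

Rearrangement inequalities were combined with second moments by Gallagher, Gallay and Lions \cite{GGL} for the Navier--Stokes equation, and by Craig, Kim and Yao \cite{CKY} for congested aggregation. Both problems have linear mobility.

\paragraph{Plan of the paper.}
Section \ref{s:heur} explains the mechanism formally. Section \ref{s:prel} introduces a weakly closed class of rescaled evolutions. Section \ref{s:main} shows that entropy solutions exist and belong to this class, and states Theorems \ref{t:main} and \ref{t:rate}. The differential inequalities are proved in Section \ref{s:act} and the theorems in Section \ref{s:proofs}.

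\section{Heuristics}\label{s:heur}

\subsection{Self-similar variables}
We normalize the field of a density $f$ by
\[
E_f(x)=\frac1\omega\int_\Rd\frac{x-y}{|x-y|^d}f(y)\dd y,\qquad \nabla\cdot E_f=d\,f .
\]
Thus $E_f=-\nabla K*f$, where $K=|x|^{2-d}/((d-2)\omega)$ if $d\ge3$ and $K=-\omega^{-1}\log|x|$ if $d=2$. The energy is $W(f)=\frac12\int fK*f$. The substitution
\begin{equation}\label{resc}
u(t,y)=(\alpha t)^{-1/\alpha}\rho_\tau\big(y/R(t)\big),\qquad \tau=\log R(t),
\end{equation}
turns \eqref{eq} into
\begin{equation}\label{req}
\partial_\tau\rho+\nabla\cdot(\rho^\alpha E_\rho-x\rho)=0,\qquad\int\rho\dx=\omega .
\end{equation}
The profile $B$ is a stationary solution with zero flux.

\subsection{The Hamiltonian of the action}
For any potential $\psi(x)$, completing a square gives
\[
\ddt\Big(W(\rho)+2\int\psi\rho\Big)=-\int\rho^\alpha|E_\rho-\nabla\psi|^2+\int\rho\,x\cdot E_\rho
+2\int\Big(\tfrac12\rho^\alpha|\nabla\psi|^2-\rho\,x\cdot\nabla\psi\Big).
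\]
The last integrand is the Hamiltonian of the geodesic equations of \cite[\S2.1]{CLSS}, written in a dilating frame. For $\alpha<1$ it is concave in $\rho$, so it lies below its tangent at $B$. If $\nabla\psi=E_B$, the slope of that tangent is
\[
\tfrac\alpha2B^{\alpha-1}|\nabla\psi|^2-x\cdot\nabla\psi=-(1-\alpha/2)\,x\cdot E_B .
\]
In the plane, $\int\rho\,x\cdot E_\rho$ depends only on the mass, and $x\cdot E_B$ increases with $|x|$. Hence the functional decreases as long as every centred ball contains less mass under $\rho$ than under $B$.

\subsection{Higher dimensions}
For $d\ge3$ and $\alpha<1$, the function $x\cdot E_B$ is not monotone, and $\psi$ must grow faster. The simplest case is $\alpha=1/2$, where
\[
\ddt\int|x|^2\rho=2\int\sqrt\rho\,x\cdot E_\rho-2\int|x|^2\rho\le\int|E_\rho|^2-\int|x|^2\rho ,
\]
with equality at $B$. A rearrangement inequality bounds the first term on the right by its value at $B$. Smaller $\alpha$ calls for other Lebesgue norms of the field. Larger $\alpha$ requires keeping the gap between the mobility and its tangent.

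\section{Notation and preliminaries}\label{s:prel}

We distinguish four situations.
\begin{description}
\item[Case I] $\alpha>1$, $d\ge2$.
\item[Case II] $\alpha<1$, $d=2$.
\item[Case III] $\alpha\le1/2$, $d\ge3$.
\item[Case IV] $1/2<\alpha<1$, $d=3$.
\end{description}
We work with the moment $M_\gamma(\rho)=\int|x|^\gamma\rho\dx$. In Cases I and IV we take $\gamma=2$. In Cases II and III we fix $0<\gamma<\min\{1,d\alpha\}$, with one more smallness condition in \S\ref{ss:III}. In every case $M_\gamma(B)<\infty$. We write $r=|x|$. Integrals in $\mathrm dx$ are over $\Rd$, and integrals in $\mathrm dr$ are over $(0,\infty)$.

\subsection{The profile and the field}
Let $E_B=g(r)x/r$. For $\alpha>1$ we have $g=\min\{r,r^{1-d}\}$. For $\alpha<1$ we set
\[
\eps=1-\alpha,\qquad p=1/\eps,\qquad \mu=B^\alpha,\qquad q=B^{\eps}.
\]
From \eqref{B} one computes
\begin{equation}\label{prof}
g=rq,\quad \mu g=rB,\quad \frac{rq'}q=-d(1-\mu),\quad \frac{r\mu'}\mu=-d(p-1)(1-\mu),\quad r^dq=(1-\mu)^{p-1}.
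\end{equation}
The mass of $B$ in the ball of radius $r$ is $\omega r^dq$, and therefore
\begin{equation}\label{QB}
\int(B-k)_+\dx=\omega(1-k^\alpha)_+^{1/\alpha}\qquad(k\ge0,\ \alpha<1).
\end{equation}
For every $\alpha$ we put $V=\int rgB\dx$. A radial integration by parts gives $V=\omega/2$ if $d=2$ and $V=(d-2)W(B)$ if $d\ge3$.

\begin{lemma}\label{l:field}
Let $f,\rho\in L^1\cap L^\infty$ with $\rho\ge0$. Let $d/(d-1)<\ell\le\infty$ and $0<\theta<\min\{1,d\alpha\}$. Then
\[
\|E_f\|_\ell\le C,\qquad\int\rho^{\min\{\alpha,1\}}|E_f|\,r^{\theta-1}\dx\le C,
\]
where $C$ depends on $f$ and $\rho$ only through their $L^1\cap L^\infty$ norms.
\end{lemma}
\begin{proof}
The first bound holds because $|x|^{1-d}\in L^1+L^\ell$. The second is clear on $\{r<1\}$, and also when $\alpha>1$. Otherwise use H\"older's inequality on $\{r>1\}$ with exponents $1/\alpha,\ell,b$. If $\alpha>1/d$, take $\ell=p$ and $b=\infty$. If $\alpha\le1/d$, take $\ell$ close to $d/(d-1)$. Then $d/b$ is close to $1-d\alpha<1-\theta$, so $r^{\theta-1}\in L^b(\{r>1\})$.
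\end{proof}

\subsection{Densities less concentrated than the profile}
Let
\[
\KK=\Big\{\rho\ge0:\ \int\rho\dx=\omega,\quad\int(\rho-k)_+\dx\le\int(B-k)_+\dx\ \text{ for all }k>0\Big\}.
\]
Elements of $\KK$ satisfy $\rho\le1$ and $\|\rho\|_2\le\|B\|_2$. For $\alpha>1$ the inequalities in the definition reduce to $\rho\le1$. To $\rho\in\KK$ we associate
\[
\eta=\rho-B,\qquad e=E_\eta\cdot\frac xr,\qquad\delta(r)=\int_{|x|>r}\eta\dx,\qquad N=\frac1{2d}\int|E_\eta|^2\dx,
\]
and $H=W(\rho)-W(B)$. A star marks the same quantities for the symmetric decreasing rearrangement $\rho^*$, which also lies in $\KK$. Taking $k=B(r)$ in the definition of $\KK$ shows that $\delta^*\ge0$. Hence
\begin{equation}\label{delta}
0\le\delta^*\le\delta .
\end{equation}
For radial $\psi$ and $\zeta$, Fubini's theorem and Gauss's law give
\begin{equation}\label{gauss}
\int\psi\eta\dx=\int\psi'\delta\dr,\qquad\int\zeta e\dx=-d\int\zeta\delta\dr .
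\end{equation}
We use the first identity when $M_\gamma(\rho)<\infty$ and $|\psi'|\le C(1+r)^{\gamma-1}$, and the second when $\zeta e\in L^1$. If $\rho$ and $B$ have finite first moments, symmetrizing the double integrals gives
\begin{equation}\label{virial}
\int\rho\,x\cdot E_\rho\dx=(d-2)H+V,\qquad\int\eta\,x\cdot E_\eta\dx=(d-2)N .
\end{equation}

\begin{lemma}\label{l:rearr}
Let $\rho\in\KK$ with $M_\gamma(\rho)<\infty$. Then
\begin{equation}\label{riesz}
H=N-\int g\delta\dr\le N^*-\int g\delta^*\dr,\qquad N^*\le\frac12\int g\delta^*\dr .
\end{equation}
In particular $H\le0$ and $N\le\int g\delta\dr$. If $d\ge3$ and $d/(d-1)<\ell\le2$, then
\begin{equation}\label{talenti}
\int|E_\rho|^\ell\dx\le\int g^\ell\dx .
\end{equation}
\end{lemma}
\begin{proof}
Since $\eta$ has zero mean, $W(\eta)=N$. By \eqref{gauss}, $\int\eta\,K*B=-\int g\delta\dr$. This gives the formula for $H$.

Riesz's rearrangement inequality \cite[Thm.~3.7]{LL} gives $W(\rho)\le W(\rho^*)$. In the plane one applies it to the kernel $(\log(n/|x|))_+$ and lets $n\to\infty$. The field $E_{\eta^*}$ is radial and $-g\le e^*\le0$. So \eqref{gauss} gives $N^*=\frac12\int|e^*|\delta^*\dr\le\frac12\int g\delta^*\dr$.

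For \eqref{talenti} we use Talenti's theorem \cite[Thm.~1]{Tal}: if $-\Delta w=f$ and $-\Delta v=f^*$ in a ball, with zero boundary values, then $\int|\nabla w|^\ell\le\int|\nabla v|^\ell$ for $0<\ell\le2$. Apply it in $\{r<n\}$ to the restriction of $d\rho$. By \eqref{delta}, $|\nabla v|\le g$. As $n\to\infty$ we have $-\nabla w\to E_\rho$ locally uniformly, because $K*\rho$ vanishes at infinity. Fatou's lemma concludes the proof.
\end{proof}

We measure the distance from $B$ by
\[
Z(\rho)=\int\min\{r,1/r\}\,\delta\dr .
\]

\begin{lemma}\label{l:interp}
There are $C,c>0$ such that $\|\rho-B\|_1\le CZ(\rho)^c$ for all $\rho\in\KK$.
\end{lemma}
\begin{proof}
Let $n\ge2$. Since $0\le\delta\le\omega$ and $|\delta'|\le d\omega r^{d-1}$, we have $\delta^2\le Cn^dZ$ on $[1/n,n]$. For $r\le1/n$ we have $\delta\le\omega n^{-d}$. For $r\ge n$ we have $\delta(r)\le\int_{|x|>n}\rho\le\delta(n)+Cn^{-\gamma}$. Optimizing in $n$ bounds $\sup\delta$ by a power of $Z$.

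Next, $\|\rho\|_2\le\|B\|_2$ and the layer cake formula for $B$ give $\|\eta\|_2^2\le-2\int B\eta\le2\sup\delta$. Finally, $\|\eta\|_1=2\int\eta_-\le Cn^{d/2}\|\eta\|_2+Cn^{-\gamma}$, and we optimize again.
\end{proof}

\subsection{Relaxed flows}
\begin{definition}
A \emph{relaxed flow} on an interval is a weakly$^*$ continuous curve $\tau\mapsto\rho_\tau\in\KK$ such that
\begin{equation}\label{relax}
\partial_\tau\rho+\nabla\cdot(\mob E_\rho-x\rho)=0
\end{equation}
in distributions, for some measurable $\mob(\tau,x)$ lying between $\rho$ and $\rho^\alpha$.
\end{definition}
The condition on $\mob$ says that $(\rho,\mob)$ belongs to the convex hull of $\{(v,v^\alpha):0\le v\le1\}$. It is therefore stable under weak convergence.

\begin{lemma}\label{l:mom}
There is $C=C(d,\alpha,\gamma)$ such that every relaxed flow satisfies
\begin{equation}\label{mom}
\int\min\{r^\gamma,n\}\rho_\tau\dx\le2\int\min\{e^{-\gamma(\tau-\sigma)}r^\gamma,n\}\rho_\sigma\dx+C\qquad(\sigma<\tau,\ n>0).
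\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi_s=\min\{e^{\gamma(s-\tau)}r^\gamma,n\}$ and $y(s)=\int\varphi_s\rho_s$. The function $\varphi_s-n$ is compactly supported and of class $W^{1,1}$, and $\partial_s\varphi_s=x\cdot\nabla\varphi_s$. Hence $y'=\int\mob E_\rho\cdot\nabla\varphi_s$.

In Cases II and III, Lemma \ref{l:field} gives $y'\le Ce^{\gamma(s-\tau)}$. In Cases I and IV the integral $\int\mob^2|E_\rho|^2/\rho$ is bounded, by $\omega\|E_\rho\|_\infty^2$ and by $\|E_\rho\|_2^2$ respectively. Since $|\nabla\varphi_s|\le2e^{s-\tau}\sqrt{\varphi_s}$, we get $y'\le Ce^{s-\tau}\sqrt y$. In either situation, integrate over $(\sigma,\tau)$.
\end{proof}

\begin{lemma}\label{l:ident}
Let $\rho$ be a relaxed flow on $[\sigma,\infty)$ with $M_\gamma(\rho_\sigma)<\infty$. Let $\psi$ be radial, with $|\psi'|\le C(1+r)^{\gamma-1}$. Then $\int\psi\rho$ and $H$ are locally absolutely continuous, and
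\begin{align}
\ddt\int\psi'\delta\dr&=\int(\mob E_\rho-x\rho)\cdot\nabla\psi\dx,\label{dpsi}\\
\ddt H&=-\int\mob|E_\rho|^2\dx+(d-2)H+V.\label{dH}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{l:mom}, $M_\gamma(\rho_\tau)$ is bounded. Identity \eqref{dpsi} follows by cutting off $\psi$ and using dominated convergence.

For \eqref{dH}, put $v_\tau(y)=e^{-d\tau}\rho_\tau(e^{-\tau}y)$. Then $\partial_\tau v+\nabla\cdot j=0$, where $j=e^{(1-d)\tau}(\mob E_\rho)(e^{-\tau}y)$. The potentials $K*v_\tau$ are $C^1$ and grow at most logarithmically. By Lemma \ref{l:field} they may be used as test functions, which gives
\[
W(v_{\tau_2})-W(v_{\tau_1})=-\frac12\int_{\tau_1}^{\tau_2}\!\!\int j_s\cdot(E_{v_{\tau_1}}+E_{v_{\tau_2}})\dd y\dd s .
\]
By the same lemma, $j_s$ is locally bounded in $L^b$ for some $b\in(1,2)$. Also $E_{v_s}$ is locally bounded and weakly continuous in $L^{b'}$. So $W(v_\tau)$ is locally Lipschitz. At Lebesgue points of $j$ its derivative is $-\int j\cdot E_v=-e^{(2-d)\tau}\int\mob|E_\rho|^2$. It remains to note that $W(\rho)=e^{(d-2)\tau}W(v)$ if $d\ge3$, and $W(\rho)=W(v)+\omega\tau/2$ if $d=2$.
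\end{proof}

\section{Entropy solutions and their asymptotic behaviour}\label{s:main}

\subsection{Entropy solutions}
In this section $\vv=-\nabla h=E_u/d$, so that $\nabla\cdot\vv=u$.

\begin{definition}
An \emph{entropy solution} of \eqref{eq} is a nonnegative $u\in L^\infty_{\rm loc}((0,\infty);L^1\cap L^\infty)$, weakly$^*$ continuous in time, such that for every convex $F\in C^2$
\begin{equation}\label{entropy}
\partial_tF(u)+\nabla\cdot\big(G(u)\vv\big)+u\big(u^\alpha F'(u)-G(u)\big)\le0,\qquad G(v)=\int_0^vF'(z)\,\alpha z^{\alpha-1}\dd z,
\end{equation}
in distributions. It has \emph{initial datum} $u_0$, a finite measure, if $u(t)\to u_0$ narrowly as $t\downarrow0$.
\end{definition}

The choices $F(v)=\pm v$ give \eqref{eq}. Standard cutoffs $\chi_n$ satisfy $|\nabla\chi_n|\le Cn^{-\theta}r^{\theta-1}$, so Lemma \ref{l:field} shows that mass is conserved.

The function $U_M$ is an entropy solution. For $\alpha<1$ this follows from the chain rule. For $\alpha>1$ its only jump goes down in the direction of $\vv$, which is admissible for a convex flux.

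We neither assume nor prove uniqueness for general data. The next proposition shows that the class is not empty. Its proof follows DiPerna's method \cite{DiP}; see \cite{PD,CE} for related constructions on bounded domains.

\begin{proposition}\label{p:exist}
For all $d\ge2$ and $\alpha>0$, every nonnegative $u_0\in L^1\cap L^\infty$ is the initial datum of an entropy solution.
\end{proposition}
\begin{proof}
Add a viscosity $\lambda\Delta u$, replace $u^\alpha$ by $(u+\lambda)^\alpha-\lambda^\alpha$, and mollify $u_0$. Duhamel's formula in $L^1\cap L^\infty$ gives a local classical solution $u^\lambda$. It conserves mass, and $0\le u^\lambda\le\|u_0\|_\infty$ by the maximum principle, so it is global.

The fluxes are bounded. Along a subsequence, therefore, $u^\lambda(t)\rightharpoonup u(t)$ for every $t$, $\vv^\lambda\to\vv$ pointwise and boundedly, and $u^\lambda$ generates a Young measure $\nu_{t,x}$. In the limit we obtain \eqref{entropy} with every function of $u$ replaced by its average $\langle\cdot\rangle$ under $\nu$, and with initial value $F(u_0)$. The choice $F=v^2$ and weak continuity show that $\langle|v-u_0|^2\rangle\to0$ in $L^1_{\rm loc}$ as $t\downarrow0$, outside a null set of times. Letting $F\to|v-k|$ gives
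\[
\partial_t\langle|v-k|\rangle+\nabla\cdot\big(\langle|v^\alpha-k^\alpha|\rangle\vv\big)+k^\alpha\langle v\operatorname{sgn}(v-k)\rangle\le0 .
\]

Let $A$, $J$ and $S$ be the averages under $\nu_{t,x}\otimes\nu_{t,x}$ of
\[
|v-w|,\qquad|v^\alpha-w^\alpha|,\qquad\operatorname{sgn}(v-w)(vw^\alpha-wv^\alpha).
\]
Double the variables, with a spatial mollifier $\kappa_s(x-y)$. The only term that is not standard contains $(\vv(x)-\vv(y))\cdot\nabla\kappa_s(x-y)$, and we treat it as in \cite{DL}. Since $D\vv\in L^\infty_tL^2_x$, the quotients $(\vv(x)-\vv(x-sz))/s$ converge to $D\vv(x)z$ in $L^2_{\rm loc}$. Moreover $\int(D\vv\,z)\cdot\nabla\kappa(z)\dd z=-u$. We arrive at
\[
\partial_tA+\nabla\cdot(J\vv)+uJ+S\le0 .
\]

If $\alpha<1$, then $S\ge0$ and $J\le2u^\alpha$. If $\alpha\ge1$, then $|S|\le CA$ and $J\le Cu$. By Lemma \ref{l:field}, the functions $a_n(t)=\int A\chi_n$ satisfy $a_n'\le Ca_n+Cn^{-\theta}$, and $a_n(0+)=0$. Thus $A=0$, the measures $\nu_{t,x}$ are Dirac masses, and \eqref{entropy} holds. Mass is conserved up to $t=0$, so the datum is attained narrowly.
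\end{proof}

\subsection{Comparison of concentrations}
\begin{proposition}\label{p:conc}
Every entropy solution of mass $M>0$ satisfies
\begin{equation}\label{conc}
\int(u(t)-k)_+\dx\le M(1-\alpha tk^\alpha)_+^{1/\alpha}\qquad(t,k>0).
\end{equation}
Consequently \eqref{resc} defines a relaxed flow on $\R$, with $\mob=\rho^\alpha$.
\end{proposition}
\begin{proof}
Let $Q(t,k)$ be the left side. Take $F(v)=\int(v-k)_+\zeta(k)\dd k$ with $0\le\zeta\in C_c^\infty(0,\infty)$. Then $v^\alpha F'-G=\int_0^vk^\alpha\zeta\dd k$. Integrating \eqref{entropy} in space gives $\partial_tQ\le-k^\alpha(Q-k\partial_kQ)$ in distributions, that is,
\[
(\partial_t-k^{1+\alpha}\partial_k)(Q/k)\le0 .
\]
So $Q/k$ is nonincreasing along almost every curve $k^{-\alpha}-\alpha t=\text{const}$. Follow such a curve backwards, until $t=0$ or $k=\infty$, and use $Q\le M$. This gives $Q/k\le M(k^{-\alpha}-\alpha t)_+^{1/\alpha}$ almost everywhere, and then everywhere by lower semicontinuity. The last assertion follows from \eqref{QB} when $\alpha<1$, and from $\rho\le1$ when $\alpha>1$.
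\end{proof}

\subsection{Main results}
\begin{theorem}[Attraction and uniqueness]\label{t:main}
Let $d\ge2$, $\alpha>0$ and $\alpha\ne1$. If $d\ge4$, assume that $\alpha\notin(1/2,1)$. Then every entropy solution of \eqref{eq} with mass $M>0$ satisfies
\[
\lim_{t\to\infty}\|u(t)-U_M(t)\|_{L^1(\Rd)}=0 .
\]
If $u$ has initial datum $M\delta_0$, then $u=U_M$.
\end{theorem}

\begin{theorem}[Rates]\label{t:rate}
For the same $d$ and $\alpha$ there is $\kappa=\kappa(d,\alpha)>0$ with the following property. If the initial datum of $u$ has finite second moment, then
\[
\|u(t)-U_M(t)\|_{L^1(\Rd)}\le Ct^{-\kappa}\qquad(t\ge1),
\]
where $C$ depends on $d$, $\alpha$, $M$ and that moment. For $\alpha>1$ one can take $\kappa=1/(d\alpha)$, and no larger exponent is possible.
\end{theorem}

By \eqref{conc}, $u\le(\alpha t)^{-1/\alpha}$. Interpolation therefore gives convergence of the rescaled solutions in every $L^\ell$, $1\le\ell<\infty$.

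\section{Action inequalities and decay of relaxed flows}\label{s:act}

This section is devoted to the following estimate.

\begin{proposition}\label{p:decay}
In Cases I--IV there are $C,c>0$ such that every relaxed flow on $[\sigma,\infty)$ satisfies
\[
Z(\rho_\tau)\le C\big(1+M_\gamma(\rho_\sigma)\big)e^{-c(\tau-\sigma)} .
\]
\end{proposition}

We may assume $M_\gamma(\rho_\sigma)<\infty$. In each case we find a functional $L$ with $L'\le-cL$ that is comparable to $\int w\delta\dr$, for a weight satisfying
\[
c\min\{r,1/r\}\le w\le C(1+r)^{\gamma-1}.
\]
By \eqref{delta} and \eqref{gauss}, this is enough. When $\gamma=2$ we write $X=\int r^2\eta\dx=2\int r\delta\dr$.

\subsection{Two inequalities}
Adding \eqref{dH} to twice \eqref{dpsi} gives the action inequality
\begin{equation}\label{action}
\ddt\Big(H+2\int\psi'\delta\dr\Big)+\int\mob|E_\rho-\nabla\psi|^2\dx\le V+\int\big(\mob\,\psi'^2-2r\psi'\rho\big)\dx .
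\end{equation}
Here we dropped the term $(d-2)H\le0$. The next inequality does not use the dissipation. Let
\[
b_p(z)=\frac{z_+^p-1}p-(z-1)\ \ge0 .
\]

\begin{lemma}\label{l:kin}
In Cases II and III, let $\psi'\ge0$ and $\psi'+|(r\psi')'|\le C(1+r)^{\gamma-1}$. Then
\begin{equation}\label{kin}
\ddt\int\psi'\delta\dr\le-\int\big[\eps(r\psi')'+d\mu\psi'\big]\delta\dr+\int\psi'rB\,b_p(1+e/g)\dx .
\end{equation}
\end{lemma}
\begin{proof}
The radial component of $E_\rho$ is $gz$, where $z=1+e/g$. By Young's inequality and \eqref{prof},
\[
\mob gz\le r\rho^\alpha(Bz_+^p)^{\eps}\le\alpha r\rho+\eps rBz_+^p .
\]
Since $rB(z-1)=\mu e$, this reads $\mob gz-r\rho\le-\eps r\eta+\mu e+rB\,b_p(z)$. Insert it in \eqref{dpsi} and use \eqref{gauss}.
\end{proof}

\subsection{Superlinear mobility}
In Case I we have $\mob\le\rho$ and $V=\int r^2B\dx$. Take $\psi=r^2/2$ in \eqref{action}, and let $L=H+X$. Then $L'\le-X$. Since $g\le r$, Lemma \ref{l:rearr} gives $-X/2\le H\le0$. Hence $X/2\le L\le X$ and $L'\le-L$.

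\subsection{Sublinear mobility in the plane}
In Case II take $\psi'=g$, and let $L_0=H+2\int g\delta\dr$. By Lemma \ref{l:rearr}, $\int g\delta\dr\le L_0\le2\int g\delta\dr$. Concavity gives
\[
\mob g^2\le(\mu+\alpha B^{\alpha-1}\eta)g^2=rgB+\alpha rg\eta .
\]
In the plane $(rg)'=2rB$, so \eqref{action} yields the monotonicity formula
\begin{equation}\label{plane}
L_0'\le-(2-\alpha)\int rg\eta\dx=-2(2-\alpha)\int rB\delta\dr .
\end{equation}

The right side is too weak at infinity to give a rate. We therefore add $L_1=\int\psi_1'\delta\dr$, with $r\psi_1'=(r^\gamma-1)_+$. Let $P=\max\{2,p\}$. Then $b_p(1+z)\le C(z^2+|z|^P)$, and $\gamma+P\le2p$ because $\gamma<\min\{1,2\alpha\}$. For $r\ge1$ we have $g\ge c/r$, $B\le r^{-2p}$ and $|e|\le C$. Thus
\[
\psi_1'rB\,b_p(1+e/g)\le Cr^{\gamma-2p+P}e^2\le Ce^2 .
\]
Lemmas \ref{l:kin} and \ref{l:rearr} now give
\[
L_1'\le-\eps\gamma\int_1^\infty r^{\gamma-1}\delta\dr+C_1\int g\delta\dr .
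\]

We have $g\le1/r$, and $rB/g=\mu$ is bounded below on bounded sets. So for large $A$ and small $c>0$,
\[
2ArB+\eps\gamma r^{\gamma-1}\mathbf 1_{\{r>1\}}-C_1g\ge c(g+\psi_1').
\]
Hence $L=AL_0+L_1$ satisfies $L'\le-c'L$ for some $c'>0$.

\subsection{Exponents $\alpha\le1/2$ in higher dimensions}\label{ss:III}
In Case III we have $1<p\le2$. Choose
\[
\ell\in[p,2],\qquad\frac d{d-1}<\ell<\frac{dp}{d-1},
\]
and require $\gamma\le dp-(d-1)\ell$. Put $\phi=g^{\ell-1}/\mu$. By \eqref{prof},
\[
\phi\,rB=g^\ell,\qquad(r\phi)'=\big[\ell-d(\ell-p)(1-\mu)\big]\phi\ge\gamma\phi .
\]
Fix $r_0$ so large that $d\mu(r_0)\le\eps\gamma/2$ and $rg^{\ell-1}$ decreases on $[r_0,\infty)$. This is possible because $rg'/g\to1-d$ and $(d-1)(\ell-1)>1$. Define
\[
\psi'=\phi\quad\text{for }r\le r_0,\qquad\psi'=\phi(r_0)(r/r_0)^{\gamma-1}\quad\text{for }r>r_0 .
\]
Then $\psi'\le\phi$ and $(r\psi')'\ge\gamma\psi'$.

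For $z\ge0$, the quotient $(z^\ell-1)/\ell$ is nondecreasing in $\ell$. Hence, by \eqref{talenti} and \eqref{gauss},
\[
\int\psi'rB\,b_p(1+e/g)\dx\le\int\Big(\frac{|E_\rho|^\ell-g^\ell}\ell-g^{\ell-1}e\Big)\dx\le d\int g^{\ell-1}\delta\dr .
\]
On $(0,r_0]$ we have $g^{\ell-1}=\mu\psi'$. On $(r_0,\infty)$ the choice of $r_0$ gives $dg^{\ell-1}\le\eps\gamma\psi'/2$. By \eqref{kin}, $L=\int\psi'\delta\dr$ satisfies $L'\le-\eps\gamma L/2$.

\subsection{The remaining exponents in dimension three}
In Case IV we have $0<\eps<1/2$. We now keep the gap in the tangent inequality,
\[
T(v,B)=\alpha v+\eps B-v^\alpha B^\eps=\alpha\int_B^v(1-qk^{-\eps})\dd k\ \ge0 .
\]
It is convex in $v$. Set
\[
\mathcal T=\int r^2T(\rho,B)\dx,\qquad\Gamma=(2\eps+3\mu)r,\qquad\beta=1-\frac\eps2,
\]
and
\[
\Lambda(\eps)=16\alpha^2\Big(\frac{\alpha(1-2\eps)}\beta\Big)^{1/\eps-2}.
\]
The function $\Lambda$ is increasing. Indeed,
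\[
\frac12\log\frac\Lambda{16}=-\frac54+\sum_{j\ge1}\Big(\frac{2^j-2^{-j}}j-\frac{2^j+\frac12-2^{-j-2}}{j+1}\Big)\eps^j,
\]
and every coefficient in the sum is positive. Evaluating $\Lambda$ gives
\begin{equation}\label{values}
1<\Lambda<4,\quad\Lambda(\tfrac17)<1.47,\quad\Lambda(\tfrac15)<1.56,\quad\Lambda(\tfrac13)<1.9,\quad\Lambda(\tfrac25)<2.24 .
\end{equation}

\begin{lemma}\label{l:X}
For every $\vartheta\in[0,1)$,
\[
\frac12X'\le AN-\int\Gamma\delta\dr-\vartheta\mathcal T,\qquad A=\beta+\frac{3\eps\Lambda}{2(1-\vartheta)} .
\]
\end{lemma}
\begin{proof}
Let $S(v)=v^\alpha-\beta v$. The derivative of $s\mapsto S(s^2)$ is $2\alpha s^{1-2\eps}-2\beta s$. It is concave on $[0,1]$ and takes the values $0$ and $-\eps$ at the endpoints. Its maximum is $\eps\sqrt\Lambda$, attained where $s^{2\eps}=\alpha(1-2\eps)/\beta$.

The inequality $v^\alpha B^\eps\le(1-2\eps)v+2\eps\sqrt{vB}$ gives $T\ge\eps(\sqrt v-\sqrt B)^2$, which is the refined Young inequality of \cite{KM}. So for $v\in[0,1]$,
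\[
\big(S(v)-S(B)\big)^2\le\eps\Lambda\,T(v,B).
\]
Therefore
\begin{align*}
v^\alpha r(g+e)-r^2v
&=-r^2T-\eps r^2(v-B)+\mu re+\beta(v-B)re+\big(S(v)-S(B)\big)re\\
&\le-\vartheta r^2T-\eps r^2(v-B)+\mu re+\beta(v-B)re+\frac{\eps\Lambda}{4(1-\vartheta)}e^2 .
\end{align*}
By convexity of $T$, the resulting inequality persists with $(\rho,\mob)$ in place of $(v,v^\alpha)$. Integrate it, and use \eqref{dpsi}, \eqref{gauss}, \eqref{virial} and $\int e^2\le6N$.
\end{proof}

The bound $N\le\int g\delta\dr$ absorbs the term $AN$ only when $\eps$ is not small. The next lemma lets $\mathcal T$ absorb part of it.

\begin{lemma}\label{l:drop}
Let $\varphi(s)=\varphi_0+\varphi_1s-\varphi_2s^{2/3}$ be nonnegative on $[0,1]$, with $\varphi_1\ge2\varphi_0\ge0$. Let $\Psi=r^2\varphi(q)$. Then
\begin{equation}\label{dPsi}
\Psi'=r\Big[2\varphi_0-\varphi_1q+3\mu\big(\varphi_1q-\tfrac23\varphi_2q^{2/3}\big)\Big]
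\end{equation}
and
\[
\int\Psi(\rho^*-\rho)\dx\le\frac{\varphi_1-2\varphi_0}{3\alpha}\,\mathcal T .
\]
\end{lemma}
\begin{proof}
Formula \eqref{dPsi} follows from \eqref{prof}. Put $c_0=(\varphi_1-2\varphi_0)/3$. Let $r<r'$ and $t=q(r)/q(r')\ge1$. Since $r^3q$ increases, $r'^2\ge r^2t^{2/3}$. Using $\varphi\ge0$ and $t^{2/3}-1\ge2(1-t^{-1/3})$, we get
\[
\Psi(r)-\Psi(r')\le r^2\big[\varphi_0(1-t^{2/3})+\varphi_1q(r)(1-t^{-1/3})\big]\le3c_0r^2(1-t^{-1/3}).
\]
Also $3(1-t^{-1/3})\le t-1$ and $3t^{-2/3}(1-t^{-1/3})\le1-1/t$. Hence
\begin{equation}\label{drop}
\Psi(r)-\Psi(r')\le c_0\min\big\{r^2(t-1),\ r'^2(1-1/t)\big\}.
\end{equation}

Fix $k\in(0,1)$. Let $O=\{\rho>k\}$, and let $D=\{B>k\}$, a ball of radius $r_k$. Define
\[
\widetilde\Psi(r)=\min_{[r,r_k]}\Psi\quad(r\le r_k),\qquad\widetilde\Psi(r)=\max_{[r_k,r]}\Psi\quad(r\ge r_k).
\]
This function is nondecreasing. It is at most $\Psi$ in $D$ and at least $\Psi$ outside $D$. By \eqref{drop}, $|\widetilde\Psi-\Psi|\le c_0r^2|1-qk^{-\eps}|$. Consequently
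\begin{align*}
\int\Psi(\mathbf 1_{O^*}-\mathbf 1_D)&\le\int\widetilde\Psi(\mathbf 1_{O^*}-\mathbf 1_D)\le\int\widetilde\Psi(\mathbf 1_O-\mathbf 1_D)\\
&\le\int\Psi(\mathbf 1_O-\mathbf 1_D)+c_0\int_{O\triangle D}r^2|1-qk^{-\eps}|\dx .
\end{align*}
Integrate in $k$. By the integral formula for $T$, the last term contributes $c_0\mathcal T/\alpha$.
\end{proof}

\begin{lemma}\label{l:N}
For each $\eps\in(0,1/2)$ there are $\vartheta\in[0,1)$ and $A_*>A$, with $A$ as in Lemma \ref{l:X}, such that
\begin{equation}\label{coerc}
A_*N\le\int\Gamma\delta\dr+\vartheta\mathcal T
\end{equation}
for every $\rho\in\KK$ with finite second moment.
\end{lemma}
\begin{proof}
\emph{The range $1/3\le\eps<1/2$.} Take $\vartheta=0$. Since $N\le\int g\delta\dr$, it suffices that $A_*\le2\eps/q+3\mu/q$.

If $\eps\le2/5$, we use $\mu\ge q^2$ and take $A_*=2\sqrt2$. By \eqref{values}, $A<2.2$.

If $\eps>2/5$, we use $\mu\ge q^{3/2}$. The arithmetic--geometric mean inequality allows $A_*=3(9\eps/2)^{1/3}$. This concave function of $\eps$ exceeds $1+11\eps/2$ at $\eps=2/5$ and at $\eps=1/2$, hence in between. By \eqref{values}, $A<1+11\eps/2$.

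\emph{A criterion for the other ranges.} By \eqref{riesz},
\[
A_*N-\int\Gamma\delta\dr\le\Big[A_*N^*-\int\Gamma\delta^*\dr\Big]-\int(\Gamma-A_*g)(\delta-\delta^*)\dr .
\]
Besides $N^*\le\frac12\int g\delta^*\dr$, identities \eqref{virial} and \eqref{gauss} give
\[
N^*=3\int r(B-\rho^*)\delta^*\dr\le3\int rB\delta^*\dr .
\]
So the square bracket is nonpositive if $A_*=A_1+A_2$ with $A_1,A_2\ge0$ and
\begin{equation}\label{c1}
3A_1B+\tfrac12A_2q\le2\eps+3\mu .
\end{equation}
We have $\delta\ge\delta^*$ and $\int\Psi'(\delta-\delta^*)\dr=\int\Psi(\rho-\rho^*)\dx$. Thus \eqref{coerc} follows from Lemma \ref{l:drop} if, in addition,
\begin{equation}\label{c2}
\Psi'\le\Gamma-A_*g,\qquad\frac{\varphi_1-2\varphi_0}{3\alpha}\le\vartheta .
\end{equation}

\emph{The range $0<\eps\le1/7$.} Take
\[
A_1=1,\qquad A_2=4\eps,\qquad\vartheta=\tfrac12,\qquad\varphi(s)=\eps+(1+4\eps)s-6\eps s^{2/3}.
\]
Then $\varphi\ge0$, because $\eps+s\ge3(\eps/4)^{1/3}s^{2/3}$ and $32\eps^2\le1$. Condition \eqref{c1} holds because $B\le\mu$ and $q\le1$. Condition \eqref{c2} follows from \eqref{dPsi}, from $(1+4\eps)q-4\eps q^{2/3}\le1$, and from $(1+2\eps)/(3\alpha)\le1/2$. Finally, \eqref{values} gives $A=1+(3\Lambda-\frac12)\eps<1+4\eps$.

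\emph{The range $1/7<\eps<1/3$.} Take
\[
A_1=\alpha,\qquad A_2=J\eps,\qquad\vartheta=\tfrac13,\qquad\varphi(s)=\alpha s,
\]
where $J=4.04$ if $\eps\le1/5$ and $J=4.9$ otherwise. The inequality $A<A_*$ reads $\frac12+\frac94\Lambda<J$, which holds by \eqref{values}.

Both \eqref{c1} and \eqref{c2} follow from $A_2q\le2\eps+3(\mu-\alpha B)$. Since $\mu=q^{p-1}$ and $B=q^p$, this is
\[
Jq\le f_p(q):=2+3q^{p-1}\big(1+(p-1)(1-q)\big),\qquad0\le q\le1 .
\]
Because $\log q\le q-1$, the function $f_p(q)$ is nonincreasing in $p$. So it suffices to check that $f_7\ge4.04\,q$ and $f_5\ge4.9\,q$.

Each of $f_7$ and $f_5$ is convex up to an inflection point ($5/6$ and $3/4$ respectively), is concave afterwards, and equals $5$ at $q=1$. It is therefore enough to check the convex part. There, the tangents at $q=3/5$ give
\[
f_7\ge0.124+3.919\,q\ge4.04\,q,\qquad f_5\ge\max\{2,\ 5.184\,q-0.1\}\ge4.9\,q .\qedhere
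\]
\end{proof}

Since $\Gamma\ge2\eps r$, Lemmas \ref{l:X} and \ref{l:N} give
\[
\frac12X'\le-\Big(1-\frac A{A_*}\Big)\int\Gamma\delta\dr\le-\Big(1-\frac A{A_*}\Big)\eps X .
\]
So $L=X$ serves in Case IV. This completes the proof of Proposition \ref{p:decay}.

\section{Proof of the main theorems}\label{s:proofs}

Let $\rho$ be the relaxed flow associated with $u$ by Proposition \ref{p:conc}. Then
\[
\|u(t)-U_M(t)\|_1=(M/\omega)\|\rho_\tau-B\|_1 .
\]
If $u$ has initial datum $u_0$, let $\sigma\to-\infty$ and then $n\to\infty$ in \eqref{mom}. This gives
\begin{equation}\label{mom0}
M_\gamma(\rho_\tau)\le C+\frac{2\omega}Me^{-\gamma\tau}\int|y|^\gamma\dd u_0 .
\end{equation}

\subsection{Attraction and uniqueness}
\begin{proof}[Proof of Theorem \ref{t:main}]
Letting $\sigma\to-\infty$ in Proposition \ref{p:decay}, and using Lemma \ref{l:interp}, we obtain a rigidity statement: \emph{a relaxed flow on $\R$ with bounded $M_\gamma$ is identically $B$.} By \eqref{mom0}, this proves the assertion about $M\delta_0$.

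Now let $u$ be arbitrary. Fix $\sigma$ in \eqref{mom}. By dominated convergence,
\begin{equation}\label{tight}
\limsup_{\tau\to\infty}\int\min\{r^\gamma,n\}\rho_\tau\dx\le C\qquad\text{for every }n .
\end{equation}
Let $\tau_j\to\infty$. The flows $\rho_{\tau_j+\tau}$ are bounded, and their fluxes are locally bounded. Along a subsequence they converge weakly$^*$, for every $\tau$, to a weakly$^*$ continuous curve $\bar\rho_\tau$. The corresponding functions $\mob$ converge weakly$^*$ in space and time.

By \eqref{tight}, no mass is lost and $M_\gamma(\bar\rho_\tau)\le C$. The constraints defining $\KK$ and the constraint on $(\rho,\mob)$ are convex, so they pass to the limit. The fields converge pointwise and boundedly, so \eqref{relax} passes to the limit as well. Rigidity gives $\bar\rho\equiv B$.

Thus $\rho_\tau\rightharpoonup B$ as $\tau\to\infty$. Since $\|\rho_\tau\|_2\le\|B\|_2$, the convergence is strong in $L^2$. Since the masses agree, it is strong in $L^1$.
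\end{proof}

\subsection{Rates}
\begin{proof}[Proof of Theorem \ref{t:rate}]
By \eqref{mom0}, Proposition \ref{p:decay} and Lemma \ref{l:interp}, $\|\eta_\tau\|_1$ decays exponentially in $\tau$. As $e^\tau=R(t)$, this is an algebraic rate in $t$.

Let $\alpha>1$, and put $\xi(\tau)=\|E_\eta\|_\infty$. Since $|\eta|\le1$, we have $\xi\le C\|\eta\|_1^{1/d}$. So $\xi$ decays exponentially. By \eqref{dpsi}, \eqref{virial} and $H\le0$,
\[
\frac12X'=(d-2)H-X-\int(\rho-\mob)\,x\cdot E_\rho\dx\le-X+\int(\rho-\mob)\,r\,(\xi-g)_+\dx .
\]
Once $\xi\le2^{-d}$, the last integrand vanishes for $1/2<r<2$. For $r\le1/2$ we have $(\rho-\mob)r\le\alpha(1-\rho)(1-r^2)$. For $r\ge2$ we have $(\rho-\mob)r\le\rho(r^2-1)$. Since
\[
X=\int|r^2-1|\,|\eta|\dx,
\]
it follows that $X'\le-2(1-\alpha\xi)X$. As $\xi$ is integrable, $X\le Ce^{-2\tau}$. The same formula for $X$, together with $|\eta|\le1$, gives $\|\eta\|_1^2\le CX$. Hence
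\[
\|\eta\|_1\le Ce^{-\tau}=C't^{-1/(d\alpha)} .
\]

For $z\ne0$, the entropy solution $U_M(t,\cdot-z)$ is at $L^1$ distance of order $|z|/R(t)$ from $U_M(t)$. So the exponent cannot be improved.
\end{proof}

\section*{Final remarks and open problems}
The proofs use only the properties of relaxed flows. They therefore also apply to weak limits of solutions, as long as no mass is lost. Several questions are left unanswered.
\begin{itemize}
\item[-] We have not treated $d\ge4$ with $1/2<\alpha<1$. Talenti's estimate stops at $\ell=2$, and the constants of Lemma \ref{l:N} are specific to $d=3$.
\item[-] For $\alpha<1$ we have not identified the optimal exponent $\kappa$.
\item[-] The problem of \cite{STV}, with pressure $(-\Delta)^{-s}u$ and $0<s<1$, is not settled here. Our proofs use Gauss's law and the explicit profile.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BLL} A.~L. Bertozzi, T. Laurent, F. L\'eger, \emph{Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. 22 (2012).
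\bibitem{CGV1} J.~A. Carrillo, D. G\'omez-Castro, J.~L. V\'azquez, \emph{A fast regularisation of a Newtonian vortex equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022).
\bibitem{CGV2} J.~A. Carrillo, D. G\'omez-Castro, J.~L. V\'azquez, \emph{Vortex formation for a non-local interaction model with Newtonian repulsion and superlinear mobility}, Adv. Nonlinear Anal. 11 (2022).
\bibitem{CLSS} J.~A. Carrillo, S. Lisini, G. Savar\'e, D. Slep\v cev, \emph{Nonlinear mobility continuity equations and generalized displacement convexity}, J. Funct. Anal. 258 (2010).
\bibitem{CRS} S.~J. Chapman, J. Rubinstein, M. Schatzman, \emph{A mean-field model of superconducting vortices}, European J. Appl. Math. 7 (1996).
\bibitem{CE} A. Chodron de Courcel, C. Elbar, \emph{On a repulsion model with Coulomb interaction and nonlinear mobility}, preprint (2025).
\bibitem{CKY} K. Craig, I. Kim, Y. Yao, \emph{Congested aggregation via Newtonian interaction}, Arch. Ration. Mech. Anal. 227 (2018).
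\bibitem{DS} S. Daneri, G. Savar\'e, \emph{Eulerian calculus for the displacement convexity in the Wasserstein distance}, SIAM J. Math. Anal. 40 (2008).
\bibitem{DiP} R.~J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Ration. Mech. Anal. 88 (1985).
\bibitem{DL} R.~J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{DNS} J. Dolbeault, B. Nazaret, G. Savar\'e, \emph{A new class of transport distances between measures}, Calc. Var. Partial Differential Equations 34 (2009).
\bibitem{E} W. E, \emph{Dynamics of vortex liquids in Ginzburg--Landau theories with applications to superconductivity}, Phys. Rev. B 50 (1994).
\bibitem{GGL} I. Gallagher, Th. Gallay, P.-L. Lions, \emph{On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity}, Math. Nachr. 278 (2005).
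\bibitem{KM} F. Kittaneh, Y. Manasrah, \emph{Improved Young and Heinz inequalities for matrices}, J. Math. Anal. Appl. 361 (2010).
\bibitem{LL} E.~H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.
\bibitem{OW} F. Otto, M. Westdickenberg, \emph{Eulerian calculus for the contraction in the Wasserstein distance}, SIAM J. Math. Anal. 37 (2005).
\bibitem{PD} B. Perthame, A.-L. Dalibard, \emph{Existence of solutions of the hyperbolic Keller--Segel model}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{SV} S. Serfaty, J.~L. V\'azquez, \emph{A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators}, Calc. Var. Partial Differential Equations 49 (2014).
\bibitem{STV} D. Stan, F. del Teso, J.~L. V\'azquez, \emph{Porous medium equation with nonlocal pressure}, arXiv:1801.04244.
\bibitem{Tal} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
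\end{thebibliography}

\end{document}
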